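\documentclass[aps,pre,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\poly}{{\rm poly}}
\newcommand{\dist}{{\rm dist}}
\begin{document}
\title{Optimal efficiency of a weak-measurement Maxwell's demon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the best performance of a Maxwell's demon that probes a thermal gas through an interaction $\hat A\otimes\hat p^2$ of dimensionless strength $\sigma$.
The optimization covers all probes, controls and measurements, and all orders of the coupling.
For every sufficiently small $\sigma$, the supremum of the information about the gas per unit entropy of the demon's record is exactly $b(\sigma)$, the field at the center of a parallel-plate capacitor with aspect ratio $\sigma$.
It vanishes only as $2/\ln(4/\sigma)$, whereas a fixed pre- and post-selection gives $\mathcal O(\sigma^2)$.
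For arbitrary $\sigma$, the same constant is the optimal efficiency in the limit of a low-entropy record.
We also find the extreme kinetic temperatures that can be post-selected with a small probability $P$. They scale as $\ln(1/P)$ and $1/\ln(1/P)$, and we obtain both sharp coefficients.
A two-level atom driven by ideal pulses approaches all of these limits.
\end{abstract}
\maketitle

\section{Introduction}
Post-selection can move a weakly coupled pointer much further than the eigenvalues of the measured observable suggest~\cite{AAV}.
The largest shift has been studied by variational methods~\cite{DiLorenzo,Pang}.
Pang {\it et al.}\ showed that at weak coupling it is set by the pointer state and the number of levels, and that it can be unbounded if this number is unrestricted~\cite{Pang}.
A thermal pointer coupled to a two-level system has recently been treated at arbitrary strength~\cite{Lima}.
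Extreme shifts rely on superoscillations, which have an exponential cost~\cite{Ferreira}, and a related speed limit is known for cooling by imaginary-time evolution~\cite{Silva}.

Selecting outcomes is also the task of Maxwell's demon.
The work gained by feedback is bounded by the QC mutual information~\cite{SU08}, and suitable feedback attains the bound~\cite{Jacobs}.
The demon must pay for its record~\cite{Landauer,SU09}, whose Shannon entropy $H$ is at least the information $I$ acquired about the system.
Other bounds on $I$ use the entropy of the generator~\cite{Hall} or the Fisher information~\cite{Gorecki}, but they do not determine the best ratio $I/H$.

Ueda, Ohta and Yokoo joined these two subjects~\cite{UOY}.
They coupled a probe to a thermal gas by $g\hat A\otimes\hat p^2$ and worked to first order in $g$.
They found that the imaginary part of the weak value shifts the temperature, and that feedback lowers the entropy by the QC mutual information.
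At that order the QC mutual information equals the initial entropy of the probe. The information about the gas lies entirely in the neglected remainder.

In this paper we optimize their model without expanding in $g$.
Theorem~\ref{th:T} gives the sharp relation between the post-selected temperature and its probability, for heating and for cooling.
Theorem~\ref{th:D} replaces $I\le H$ by the optimal inequality $I\le b(\sigma)H$ at weak coupling.
To our knowledge, neither result has been obtained before.
The method is to continue the success probability to complex temperature and apply the two-constants theorem.
That theorem, and the two-slit geometry which arises here, are familiar from the stability theory of analytic continuation~\cite{Trefethen,Grabovsky}.

\section{Measurement interaction}
Let $S$ be a probe of any finite dimension. Let $M$ be an ideal gas with $2a$ momentum components, at inverse temperature $\beta$.
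Reference~\cite{UOY} has $a=1/2$, and $N$ atoms in three dimensions have $a=3N/2$.
With $\hbar=1$, the Hamiltonian for $0\le t\le T$ is
\begin{align}
\hat H(t)=\hat H_c(t)+\frac{\hat p^2}{2m}+g\hat A\otimes\hat p^2 .
\end{align}
The control $\hat H_c(t)$ acts on $S$ alone. It is arbitrary, and may vanish or contain instantaneous pulses.
Ancillas are counted as part of $S$, so intermediate measurements and adaptive control of the probe are included.
The only resource that we restrict is
\begin{align}
\sigma=2m|g|T\,(A_{\max}-A_{\min})/\beta>0 ,
\end{align}
where $A_{\max}$ and $A_{\min}$ are the extreme eigenvalues of $\hat A$.
As in Ref.~\cite{UOY}, we take the box large enough for the momentum to be continuous.
The energy $x=\beta p^2/2m$ then has the distribution $\mu=\mu_1$, where
\begin{align}
d\mu_\lambda(x)=\lambda^a x^{a-1}e^{-\lambda x}dx/\Gamma(a),\qquad x>0 .
\end{align}

Our results involve two functions of $\sigma$.
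Consider the segments $\Sigma=1+i[-\sigma,\sigma]$ and $-\Sigma$ in the complex plane.
Let $V$ be the bounded harmonic function outside them with boundary values $\pm1$ on $\pm\Sigma$. This is the potential of a parallel-plate capacitor.
Let $b=V'(0)$ be its derivative along the real axis at the center, and let $2\pi q$ be the flux through one plate.
In Appendix~\ref{ap:A} we obtain
\begin{align}
b=\frac{\pi}{2EK'}<1,\qquad q=\frac{K}{\pi K'},\qquad \sigma=\frac{2K}{\pi}\max_{u\in\mathbb R}Z(u).\label{eq:ell}
\end{align}
Here $K,K',E$ are the complete elliptic integrals and $Z$ is Jacobi's zeta function. The last equation fixes their modulus.
We also show that
\begin{align}
\ln\frac4\sigma\le\frac1q\le\ln\frac4\sigma+\frac{\sigma^2}2,\qquad \frac{2q}{1+\sigma^2}\le b\le2q .\label{eq:small}
\end{align}

\section{Weak measurement with post-selection}
A {\it protocol} consists of the following stages.
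\begin{enumerate}
\item {\it Pre-selection.} The probe is in any state $\hat\rho^S$, and the gas is independently in its Gibbs state $\hat\rho^M$.

\item {\it Unitary time evolution.} The energy $x$ is conserved, and the probe evolves by a unitary $\hat U(x)$.
We drop $\hat p^2/2m$ and shift $\hat A$ so that $A_{\min}=-A_{\max}$; this changes $\hat U(x)$ only by a phase.
Then $\hat U(z)$ is entire, is unitary for all real $z$, and obeys $\|\hat U(z)\|\le e^{\sigma|{\rm Im}\,z|/2}$ by Gr\"onwall's inequality.

\item {\it Measurement on $S$.} Any POVM $\{\hat\Pi_k\}$ is measured, and $k$ is the full record.
Given $x$, the outcome $k$ has probability $F_k(x)$, where $F_k(z)={\rm Tr}[\hat\Pi_k\hat U(z)\hat\rho^S\hat U(\bar z)^\dagger]$.
We call such a function a {\it filter}. Every filter is entire and satisfies
\begin{align}
0\le F(x)\le1\quad(x\in\mathbb R),\qquad |F(z)|\le e^{\sigma|{\rm Im}\,z|}.\label{eq:filter}
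\end{align}

\item {\it Post-selection.} One outcome, with filter $F$, is kept. We write
\begin{align}
P=\int F\,d\mu,\qquad \ell=\ln\frac1P,\qquad d\nu=\frac FP\,d\mu,\qquad \bar x=\int x\,d\nu .
\end{align}
The state $\nu$ need not be thermal. Its kinetic temperature, in units of the initial one, is $\theta=\bar x/a$.
\end{enumerate}

For comparison with Ref.~\cite{UOY}, take no control, $A_{\max}=1$, $g>0$, and a basis $\{|k\rangle\}$ with $\pi_k=\langle k|\hat\rho^S|k\rangle>0$. Then
\begin{align}
F_k(x)=\pi_k\left[1+\sigma x\,{\rm Im}A^W_k+\mathcal O(\sigma^2x^2)\right],\qquad A^W_k=\langle k|\hat A\hat\rho^S|k\rangle/\pi_k .\label{eq:wv}
\end{align}
This gives their temperature shift $\theta\simeq1+\sigma\,{\rm Im}A^W_k$, which is valid only while the shift is small.

\begin{theorem}\label{th:T}
Fix $a$ and any $\sigma>0$. Let $\theta_+(P)$ and $\theta_-(P)$ be the supremum and infimum of $\theta$ over all protocols and all outcomes of probability $P$. As $P\to0$,
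\begin{align}
\theta_+(P)=\big[1+o(1)\big]\,\frac ba\,\ln\frac1P,\qquad
\theta_-(P)=\big[1+o(1)\big]\,\frac{j_{a-1,1}^2}{2aq\,\ln(1/P)},\label{eq:T}
\end{align}
where $j_{a-1,1}$ is the first positive zero of the Bessel function $J_{a-1}$.
Moreover, for every $P$ and every $0<\delta<1$,
\begin{align}
\bar x\le b\,\ell_\delta,\qquad \ell_\delta\equiv\frac{\ell+a\ln[2/(\sigma\gamma^2\delta^2)]}{1-\delta},\qquad\gamma\equiv{\rm arsinh}\frac1\sigma .\label{eq:finite}
\end{align}
\end{theorem}

The heating bound, including Eq.~\eqref{eq:finite}, is proved in Appendix~\ref{ap:B}, and the cooling bound in Appendix~\ref{ap:C}.
Appendix~\ref{ap:D} constructs protocols that attain both asymptotically.

For the one-dimensional gas, $\theta_+\simeq2b\ell$ and $\theta_-\simeq\pi^2/(4q\ell)$.
The second relation is an unattainability law for post-selection. Every positive temperature can be reached at every nonzero coupling, but the logarithm of the expected number of trials grows as $1/\theta$.

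\section{Maxwell's demon}
The demon keeps all outcomes and uses them as follows.
\begin{enumerate}
\setcounter{enumi}{3}
\item {\it Feedback control.} After the outcome $k$, the free energy of the gas exceeds its equilibrium value by $D_k/\beta$, where
\begin{align}
D_k=\int\ln(F_k/P_k)\,d\nu_k .
\end{align}
The optimal isothermal feedback converts this excess into work~\cite{Jacobs}. Erasing the record from a symmetric memory then costs $H/\beta$~\cite{Landauer,SU09}.
\end{enumerate}
The average work is $I/\beta$, and we call $I/H$ the efficiency, where
\begin{align}
I=\sum_kP_kD_k,\qquad H=\sum_kP_k\ell_k .
\end{align}

The quantity $I$ is the part of the QC mutual information that concerns the gas.
To see this, take a rank-one projective measurement in a finite box.
The entropy before the measurement is $S(\hat\rho^S)+S(\hat\rho^M)$, and the conditional states are $|k\rangle\langle k|\otimes F_k(\hat x)\hat\rho^M/P_k$. Hence, exactly,
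\begin{align}
I_{QC}=S(\hat\rho^S)+I .
\end{align}
Reference~\cite{UOY} obtained the first term. For the protocols considered there, Eq.~\eqref{eq:wv} gives
\begin{align}
I=\tfrac12a\sigma^2\sum_k\pi_k({\rm Im}A^W_k)^2+\mathcal O(\sigma^3),
\end{align}
so a fixed pre- and post-selection has efficiency $\mathcal O(\sigma^2)$. The optimum is far larger.

\begin{theorem}\label{th:D}
(i) For each $a$ there is $\sigma_0(a)>0$ such that, if $\sigma\le\sigma_0(a)$, every protocol satisfies
\begin{align}
I\le b(\sigma)\,H .\label{eq:main}
\end{align}
The constant is optimal, so that
\begin{align}
\sup\frac IH=\frac{\pi}{2EK'}=\frac{2+\mathcal O(\sigma^2)}{\ln(4/\sigma)} .
\end{align}
(ii) For every $a$ and every $\sigma>0$, the supremum of $I/H$ over protocols with $0<H\le h$ tends to $b(\sigma)$ as $h\to0$.
\end{theorem}

{\it Proof.}
Appendix~\ref{ap:E} shows that every filter obeys $D\le b\ell$ when $\sigma\le\sigma_0(a)$. Averaging over outcomes gives Eq.~\eqref{eq:main}.

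For general $\sigma$, Eq.~\eqref{eq:Dlog} gives $D\le[b+o(1)]\ell$ as $\ell\to\infty$, uniformly over filters.
Suppose that $H$ is small. Since $H\ge\min_k\ell_k$, one outcome has $P_0\ge1-H$.
All the others have $\ell_k\ge\ln(1/H)$, so they contribute at most $[b+o(1)]H$ to $I$. It also follows that $H\ge(1-P_0)\ln(1/H)$.
Because $F_0\le1$, the remaining contribution is $P_0D_0\le P_0\ell_0\le1-P_0=o(H)$.
This proves the upper bound in (ii).

For optimality in both parts, take filters with $P\to0$ and $\bar x=[b+o(1)]\ell$ from Theorem~\ref{th:T}, and use the two outcomes $F$ and $1-F$.
The Gibbs inequality $D\ge w\bar x-\ln\int e^{wx}d\mu$, with $w=1-a/\bar x$, gives
\begin{align}
D\ge\bar x-a-a\ln(\bar x/a)=[b+o(1)]\ell .
\end{align}
Since $I\ge PD$ and $H\le P(\ell+1)$, we obtain $I/H\ge b-o(1)$ with $H\to0$. \hfill$\square$

At weak coupling, therefore, at least a fraction $1-b$ of the erasure cost cannot be recovered from the gas.
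Our protocols approach this limit by waiting for a rare and very hot outcome. Their work per cycle vanishes in the limit.

The threshold $\sigma_0$ must depend on $a$.
For example, take $F=\sin^2(\sigma x/2)$ and let $a\to\infty$ at fixed $\sigma$.
The phase $\sigma x$ becomes uniform, since $\int e^{ij\sigma x}d\mu=(1-ij\sigma)^{-a}\to0$ for $j\neq0$.
Then $I/H\to(1-\ln2)/\ln2$, which exceeds $b(\sigma)$ for small $\sigma$.

\section{Atomic system}
In the realization proposed in Ref.~\cite{UOY}, $S$ consists of two atomic levels with mass difference $\Delta m$ and mean mass $\bar m$, and $M$ is the center-of-mass motion.
There $\hat A={\rm diag}(1,-1)$ and $g=\Delta m/4\bar m^2$, so that $\sigma=T\Delta m/\bar m\beta$.

The optimal filters of Appendix~\ref{ap:D} have the form
\begin{align}
F(x)=\big|\mathcal P(e^{-i\sigma x/N_p})\big|^2,\label{eq:P}
\end{align}
where $\mathcal P$ is a polynomial of degree at most $N_p$ with $|\mathcal P|\le1$ on the unit circle.
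Generalized quantum signal processing~\cite{Motlagh} shows that, for any such polynomial, there are matrices $\hat R_0,\dots,\hat R_{N_p}\in U(2)$ such that $\mathcal P(z)$ is the upper-left entry of
\begin{align}
\hat R_{N_p}\,{\rm diag}(z,1)\,\hat R_{N_p-1}\cdots\hat R_1\,{\rm diag}(z,1)\,\hat R_0 .
\end{align}
This gives the following protocol, in which the pulses are assumed to be instantaneous and free of recoil.
\begin{enumerate}
\item {\it Pre-selection.} Prepare the level $|1\rangle$.
\item {\it Unitary time evolution.} Apply the pulses $\hat R_j$ at the times $jT/N_p$. Between two pulses the interaction acts, up to a phase, as ${\rm diag}(z,1)$ with $z=e^{-i\sigma x/N_p}$. The precession due to the level splitting does not depend on $x$ and is absorbed in the pulses.
\item {\it Measurement on $S$.} Measure the level. The outcome $|1\rangle$ has the filter~\eqref{eq:P}.
\item {\it Feedback control.} Act on the gas according to the measured level.
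\end{enumerate}
Thus two levels suffice to approach the limits in Theorems~\ref{th:T} and~\ref{th:D}.
At $\sigma=10^{-6}$, for instance, Eq.~\eqref{eq:small} gives $b\approx0.13$, to be compared with $\sigma^2=10^{-12}$.

\section{Conclusions}
We have optimized the weak-measurement demon of Ref.~\cite{UOY} over all protocols with a given coupling.
One electrostatic problem governs the answer.
The central field $b$ fixes the efficiency and the strongest heating, and the charge $q$ fixes the strongest cooling.

Some questions remain open.
Our proof of Eq.~\eqref{eq:main} uses compactness and gives no numerical value of $\sigma_0(a)$.
Above this threshold we have determined the optimal efficiency only in the limit $H\to0$.
Finally, Eq.~\eqref{eq:T} holds at fixed $a$, and does not cover the limit in which $a$ and $\ln(1/P)$ grow together.

\appendix
\section{Calculation of the constants}\label{ap:A}
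The potential is generated by the equilibrium charges of the condenser~\cite{SaffTotik}. By symmetry,
\begin{align}
V(w)=q\int\ln\left|\frac{w+1-i\tau}{w-1-i\tau}\right|d\omega(\tau),\label{eq:V}
\end{align}
where $\omega$ is an even probability measure on $[-\sigma,\sigma]$.
Thus $V$ has the sign of ${\rm Re}\,w$, and $V=2q\,{\rm Re}(1/w)+\mathcal O(|w|^{-2})$ at infinity.
Its normal derivative at $w=it$ is
\begin{align}
\mathcal E(t)=2q\int\frac{d\omega(\tau)}{1+(t-\tau)^2}>0,\qquad\mathcal E(0)=b,\qquad\lim_{|t|\to\infty}t^2\mathcal E(t)=2q .\label{eq:E}
\end{align}
This gives the second part of Eq.~\eqref{eq:small}.
For the first part, integrate $V=1$ against the arcsine measure of $\Sigma$.
The denominator in Eq.~\eqref{eq:V} contributes $-\ln(\sigma/2)$, and the numerator contributes between $\ln2$ and $\ln2+\sigma^2/2$.

Expanding Eq.~\eqref{eq:V} and using the evenness of $\omega$, we find, uniformly for $|w|\le1/2$ and small $\sigma$,
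\begin{align}
V(w)=b\,{\rm Re}\,w+q\,{\rm Re}\left[\left(\tfrac23+\mathcal O(\sigma^2)\right)w^3+\mathcal O(|w|^5)\right].\label{eq:cubic}
\end{align}

The closed form follows from the classical map~\cite{Akhiezer}
\begin{align}
w=1-\frac{2iK}{\pi}Z(u),\qquad0<{\rm Im}\,u<2K',\quad u\ {\rm mod}\ 2K .
\end{align}
The function $Z$ has one simple pole in this cylinder, and $Z(u+2iK')=Z(u)-i\pi/K$.
With $\sigma$ as in Eq.~\eqref{eq:ell}, the cylinder is therefore mapped conformally onto the sphere minus $\pm\Sigma$, and $V=1-{\rm Im}\,u/K'$.
The flux is $2K/K'=2\pi q$.
The center $w=0$ corresponds to $u=K+iK'$, where $Z'={\rm dn}^2u-E/K=-E/K$. Hence $|dw/du|=2E/\pi$ there, and $b=\pi/2EK'$.
Legendre's relation $EK'=\pi/2+K(K'-E')$ gives $b<1$.

Finally, $\psi=e^{i\pi(u-iK')/K}$ maps the same domain conformally onto an annulus, with
\begin{align}
\ln|\psi(w)|=V(w)/q .\label{eq:psi}
\end{align}
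It extends continuously to each side of the slits.

\section{Bounds on energy and relative entropy}\label{ap:B}
In this appendix and in Appendix~\ref{ap:E}, constants $C$ depend only on $a$ and $\sigma$. When $\sigma\le1/8$ they depend only on $a$.
The symbol $\poly(j)$ denotes a quantity bounded by $C(1+j)^C$.

Let $G(s)=\int F\,d\mu_s$ be the success probability at inverse temperature $s\beta$.
We continue it in the same way as a Borel transform~\cite{Boas}. By Eq.~\eqref{eq:filter}, the function
\begin{align}
\frac{(se^{i\vartheta})^a}{\Gamma(a)}\int_0^\infty F(re^{i\vartheta})\,e^{-se^{i\vartheta}r}r^{a-1}dr
\end{align}
is analytic in the half-plane ${\rm Re}(se^{i\vartheta})>\sigma|\sin\vartheta|$.
Far inside this half-plane, termwise integration gives $\sum_jF^{(j)}(0)(a)_js^{-j}/j!$, which does not depend on $\vartheta$.
Hence $G$ extends analytically to the sphere minus $i[-\sigma,\sigma]$. Optimizing over $\vartheta$ gives
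\begin{align}
|G(s)|\le\left(\frac{|s|}{\dist(s,i[-\sigma,\sigma])}\right)^a .\label{eq:G}
\end{align}
For ${\rm Re}\,w<1$ define
\begin{align}
\Phi(w)=\int e^{wx}d\nu=(1-w)^{-a}G(1-w)/P .\label{eq:Phi}
\end{align}
The last expression extends $\ln|\Phi|$ to a subharmonic function outside $\Sigma$, which tends to $-\infty$ at infinity.

\begin{lemma}\label{le:1}
If $V(w)\le1-\delta$, then $\ln|\Phi(w)|\le\ell_\delta\max\{V(w),0\}$.
\end{lemma}

{\it Proof.}
Since $\nu$ is a probability measure on $x\ge0$, we have $|\Phi|\le1$ for ${\rm Re}\,w\le0$.
By Eq.~\eqref{eq:G}, $\ln|\Phi|\le\ell-a\ln\dist(w,\Sigma)$ everywhere outside $\Sigma$.

The Green function $g_\Sigma$ of the complement of $\Sigma$, with pole at infinity, is given by
\begin{align}
\cosh g_\Sigma(w)=\frac{|w-1-i\sigma|+|w-1+i\sigma|}{2\sigma}\le1+\frac{\dist(w,\Sigma)}\sigma .
\end{align}
On the imaginary axis $g_\Sigma\ge\gamma$. The maximum principle then gives $g_\Sigma\ge\gamma(1-V)$ in the right half-plane.
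On the curve $V=1-\delta$ we therefore have $\dist(w,\Sigma)\ge\sigma\gamma^2\delta^2/2$, and so $\ln|\Phi|\le(1-\delta)\ell_\delta$.
Thus $\ln|\Phi|-\ell_\delta V\le0$ on the boundary of $\{0<V<1-\delta\}$, and hence also inside. \hfill$\square$

Both sides of Lemma~\ref{le:1} vanish at $w=0$. Comparing their derivatives along the positive real axis gives Eq.~\eqref{eq:finite}.
From now on we put
\begin{align}
n=q\ell,\qquad\delta=1/(2+n),\qquad n'=q\ell_\delta .
\end{align}
We have $\sigma\gamma^2\le2$, and Eq.~\eqref{eq:small} gives $q\ln(2/\sigma)\le1$ and $b\le2q$. Therefore
\begin{align}
n\le n'\le n+C\ln(2+n),\qquad\bar x\le b\ell_\delta\le b\ell+C\ln(2+n).\label{eq:n}
\end{align}
This proves the upper bound on $\theta_+$ in Eq.~\eqref{eq:T}.

Next we expand $F$ in the Laguerre polynomials $L_j=L_j^{(a-1)}$, whose squared norms are $h_j=\int L_j^2d\mu=(a)_j/j!$.
The quantities $h_j$, $1/h_j$ and $\sup_{y\ge0}e^{-y/2}|L_j(y)|$ are all $\poly(j)$ (Ref.~\cite{AS}, 22.14.13--14).
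The Laguerre generating function gives
\begin{align}
u_j\equiv\int F(x)L_j(\lambda x)\,d\mu_\lambda,\qquad\sum_{j\ge0}u_jz^j=G\left(\frac\lambda{1-z}\right).\label{eq:gen}
\end{align}
The right-hand side is analytic for $|z|^2<1+\lambda^2/\sigma^2$.
By Eq.~\eqref{eq:G} and Cauchy's estimate, the $u_j$ decay geometrically, uniformly in $F$. Hence $F(x)=\sum_ju_jL_j(\lambda x)/h_j$ for all $x\ge0$.
If $\sigma\le1/8$ and $\lambda\ge1$, then $|\lambda/(1-z)|\ge2\sigma$ on $|z|=1/3\sigma$, so that
\begin{align}
|u_j|\le2^a(3\sigma)^j .\label{eq:u}
\end{align}

\begin{lemma}\label{le:2}
Every filter satisfies $D\le\bar x+C\ln(2+n)$.
\end{lemma}

{\it Proof.}
Take $\lambda=2$. On the one hand, $|u_j|\le\poly(j)\int Fe^xd\mu_2=\poly(j)\,P$.
On the other hand, $|u_j|\le C\rho^{-j}$ for some $\rho>1$ with $1/\ln\rho\le Cq$. For $\sigma\le1/8$ we may take $\rho=1/3\sigma$.
Use the first bound for $j<\ell/\ln\rho\le Cn$ and the second for the remaining $j$.
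Summing the series gives $F(x)\le C(2+n)^CPe^x$. The claim follows by integrating $\ln(F/P)$ against $\nu$. \hfill$\square$

Together with Eq.~\eqref{eq:n}, this yields
\begin{align}
D\le b\ell+C\ln(2+q\ell).\label{eq:Dlog}
\end{align}

\section{Bound on cooling}\label{ap:C}
Here $\sigma$ is fixed and $\ell\to\infty$. The constants $C,c>0$ may depend on the auxiliary parameters, but not on $F$.
We use the asymptotics of the smallest and largest zeros of $L_N$ (Ref.~\cite{Szego}, Theorems 8.1.3 and 6.32):
\begin{align}
y_{\min}=[1+o(1)]\,j_{a-1,1}^2/4N,\qquad y_{\max}=[1+o(1)]\,4N .\label{eq:zeros}
\end{align}

Fix $0<\epsilon<1$, and choose $\rho>1$ with $\rho-1\le(1+\epsilon)\ln\rho$.
For $|z|=\rho$ and $w=1-\lambda/(1-z)$, we have $1/w=(z-1)/\lambda+\mathcal O(\lambda^{-2})$ as $\lambda\to\infty$.
We can therefore fix $\lambda\ge2$ so large that $\rho^2<1+\lambda^2/\sigma^2$ and, on this circle,
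\begin{align}
V(w)\le(1+2\epsilon)\frac{2q}\lambda\ln\rho\le\frac12 .
\end{align}
Lemma~\ref{le:1} and Eqs.~\eqref{eq:Phi}, \eqref{eq:n} and \eqref{eq:gen} then give, for large $\ell$,
\begin{align}
|u_j|\le CP\,\rho^{\,2(1+3\epsilon)n/\lambda-j}.
\end{align}
Put $N=\lceil(1+4\epsilon)n/\lambda\rceil$. Truncating the Laguerre series, we obtain $F=R+r$, where $R$ is a polynomial of degree at most $2N-2$ and
\begin{align}
|r(x)|\le CPe^{-c\ell}e^{\lambda x/2}\qquad(x\ge0).
\end{align}

Let $\lambda'=(1+\epsilon)\lambda/2>1$, and let $\mathcal Q$ be the $N$-point Gauss quadrature for $\mu_{\lambda'}$.
Its weights are positive, and its smallest node is $x_1=y_{\min}/\lambda'$, which is at most $1$ for large $\ell$.
The rule is exact for $(x-x_1)R$, and $\mathcal Q[(x-x_1)F]\ge0$.
Gauss quadrature underestimates any function whose $2N$th derivative is positive, so
\begin{align}
\mathcal Q[(1+x)e^{\lambda x/2}]\le\int(1+x)e^{\lambda x/2}d\mu_{\lambda'}\le C .
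\end{align}
These facts imply $\int(x-x_1)F\,d\mu_{\lambda'}\ge-CPe^{-c\ell}$.

Now $F\,d\mu_{\lambda'}=\lambda'^{\,a}Pe^{-(\lambda'-1)x}d\nu$, and the covariance of $x$ with a decreasing function of $x$ is nonpositive. Therefore
\begin{align}
(\bar x-x_1)\int e^{-(\lambda'-1)x}d\nu\ge\int(x-x_1)e^{-(\lambda'-1)x}d\nu\ge-Ce^{-c\ell}.
\end{align}
If $\bar x<x_1$, Jensen's inequality bounds the first integral below by $e^{-(\lambda'-1)}$. In all cases, then,
\begin{align}
\bar x\ge x_1-Ce^{-c\ell}=\frac{j_{a-1,1}^2+o(1)}{2(1+\epsilon)(1+4\epsilon)\,q\ell}.
\end{align}
Letting $\epsilon\to0$ proves the lower bound on $\theta_-$.

\section{Construction of optimal filters}\label{ap:D}
We start from an ideal amplitude $f$ and approximate it by one that the interaction can produce.
The approximation truncates a Laurent series in $\psi$, as in the Faber-type rational approximation of Ganelius~\cite{Ganelius}.
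Fix $\sigma,\lambda,\epsilon>0$ and let $N\to\infty$. Constants may depend on $a,\sigma,\lambda,\epsilon$.

Let $y_*$ be $y_{\min}$ or $y_{\max}$. Let $Q(y)\propto L_N(y)/(y-y_*)$ be real, with $\int Q^2d\mu=1$.
Since $Q$ is orthogonal to $L_N$, we have $\int yQ^2d\mu=y_*$.
Thus $f(x)=Q(\lambda x)e^{(1-\lambda)x/2}$ satisfies
\begin{align}
\int f^2d\mu=\lambda^{-a},\qquad\int xf^2d\mu=\lambda^{-a}\,y_*/\lambda .\label{eq:f}
\end{align}
Write $Q=\sum_{j<N}c_jL_j^{(0)}$.
The identity $L_j=\sum_{i\le j}L_i^{(0)}(a-1)_{j-i}/(j-i)!$ shows that $|c_j|\le\poly(N)$.
A residue calculation gives
\begin{align}
f(x)=\frac1{2\pi i}\oint W(w)e^{(1-w)x/2}dw,\qquad W(w)=\sum_{j<N}\frac{c_j\,z_\lambda(w)^j}{w-\lambda},\qquad z_\lambda(w)=\frac{w+\lambda}{w-\lambda},\label{eq:W}
\end{align}
where the contour encircles $\lambda$ counterclockwise.

Both $\ln|z_\lambda|$ and $V$ are harmonic near the circle $i\mathbb R\cup\{\infty\}$ and vanish on it.
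By Eq.~\eqref{eq:E}, the normal derivative of $V$ vanishes nowhere on this circle; at infinity we use the coordinate $1/w$.
Their ratio therefore extends continuously to the circle, where its maximum is
\begin{align}
\kappa=\sup_t\frac{2\lambda}{(\lambda^2+t^2)\,\mathcal E(t)} .
\end{align}
Equation~\eqref{eq:E} also gives
\begin{align}
\lim_{\lambda\to0}\lambda\kappa=\frac2b,\qquad\lim_{\lambda\to\infty}\frac\kappa\lambda=\frac1q .\label{eq:kappa}
\end{align}
Choose $0<v<V(\lambda)$ so small that $\ln|z_\lambda|\le(\kappa+\epsilon)v$ on the curve $V=v$.

In the region $|V|\le v$ we have a Laurent series $W=\sum_{j\in\mathbb Z}t_j\psi^j$.
Cauchy's estimates on $V=0$ and on $V=v$, with Eq.~\eqref{eq:psi}, give
\begin{align}
|t_j|\le\poly(N)\min\left\{1,\ e^{v[N(\kappa+\epsilon)-j/q]}\right\}.\label{eq:t}
\end{align}
Put $J=\lceil qN(\kappa+2\epsilon)\rceil$ and $W_J=\sum_{j\le J}t_j\psi^j$. This series converges throughout $0<V\le1$.

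Let $v'=v\epsilon/[2(\kappa+2\epsilon)]$.
The curve $V=v'$ is a fixed compact curve in a half-plane ${\rm Re}\,w\ge c'>0$, and it encloses $\Sigma$ and $\lambda$.
On it, Eq.~\eqref{eq:t} gives $|W-W_J|\le\poly(N)e^{-v\epsilon N/2}$.
Define $\alpha(x)$ by the integral in Eq.~\eqref{eq:W} along this curve, with $W_J$ in place of $W$. Then
\begin{align}
|\alpha(x)-f(x)|\le Ce^{-cN}e^{(1-c')x/2}\qquad(x\ge0).
\end{align}
Hence Eq.~\eqref{eq:f} holds for $|\alpha|^2$ up to exponentially small errors.

Now shrink the contour onto $\Sigma$, where $|W_J|\le\poly(N)e^{J/q}$ by Eq.~\eqref{eq:t}. For large $N$ this gives
\begin{align}
\alpha(x)=\int_{-\sigma}^\sigma\phi(\tau)e^{-i\tau x/2}d\tau,\qquad\int|\phi|\,d\tau\le e^{N(\kappa+3\epsilon)} .
\end{align}
Divide $\alpha$ by $e^{N(\kappa+3\epsilon)}$, and move the measure $\phi\,d\tau$ to the nearest points of the grid $\tau_j=-\sigma+2\sigma j/N_p$.
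The result is $e^{i\sigma x/2}\mathcal P(e^{-i\sigma x/N_p})$, where the moduli of the coefficients of $\mathcal P$ sum to at most one.
By Sec.~V, its squared modulus is a filter.
By dominated convergence, we can take $N_p$ so large that the discretization changes the success probability and $\bar x$ by arbitrarily little.
We obtain filters with
\begin{align}
\ell=2N(\kappa+3\epsilon)+\mathcal O(1),\qquad\bar x=[1+o(1)]\,y_*/\lambda .
\end{align}
Multiplying $\mathcal P$ by a constant of modulus below one lowers the probability without changing $\bar x$. These relations can therefore be met for every sufficiently small $P$.

By Eq.~\eqref{eq:zeros}, the two choices of $y_*$ give
\begin{align}
\frac{\bar x}\ell\to\frac2{\lambda(\kappa+3\epsilon)}\qquad\text{and}\qquad\bar x\,\ell\to\frac{j_{a-1,1}^2(\kappa+3\epsilon)}{2\lambda},
\end{align}
respectively. Let $\epsilon\to0$, and then let $\lambda\to0$ in the first case and $\lambda\to\infty$ in the second.
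By Eq.~\eqref{eq:kappa}, the limits are $b$ and $j_{a-1,1}^2/2q$. This completes the proof of Theorem~\ref{th:T}.

\section{Exact bound at weak coupling}\label{ap:E}
We prove that $D\le b\ell$ for every filter once $\sigma$ is small enough.
Suppose, on the contrary, that there is a sequence of filters with $\sigma\to0$ and $D>b\ell$.
Passing to a subsequence, we may assume that $n=q\ell\to n_*\in[0,\infty]$.

Norms below refer to $\mu$. Let $F^{(d)}$ be the orthogonal projection of $F$ onto the polynomials of degree at most $d$.
Equation~\eqref{eq:u} with $\lambda=1$ gives
\begin{align}
\|F-F^{(d)}\|_2\le C(4\sigma)^{d+1},\label{eq:tail}
\end{align}
with $C$ independent of $d$. We also write $x=|\xi|^2/2$, where $\xi$ is a standard Gaussian vector in $\mathbb R^{2a}$.

{\it Case 1: $n_*=\infty$.}
Let $Y=(x-b\ell_\delta)/n'^{1/3}$, with $x$ distributed according to $\nu$.
Lemma~\ref{le:2}, Eq.~\eqref{eq:n} and the assumption $D>b\ell$ give $|\bar x-b\ell_\delta|\le C\ln(2+n)$. Hence $\langle Y\rangle\to0$.
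For fixed $\zeta$ with ${\rm Re}\,\zeta>0$, Lemma~\ref{le:1} and Eq.~\eqref{eq:cubic} at $w=\zeta/n'^{1/3}$ give
\begin{align}
\limsup\left|\langle e^{\zeta Y}\rangle\right|\le\exp\left(\tfrac23{\rm Re}\,\zeta^3\right).\label{eq:airy}
\end{align}
The function $\varphi(y)=e^y-1-y$ satisfies $\varphi(y)\ge\varphi(-|y|)\ge0$, and $\varphi(-|y|)$ increases with $|y|$.
For real $\zeta,\epsilon>0$, Markov's inequality applied to $\varphi(\zeta Y)$ therefore yields
\begin{align}
\limsup{\rm Prob}(|Y|>\epsilon)\le\frac{e^{2\zeta^3/3}-1}{\varphi(-\zeta\epsilon)} .
\end{align}
The right-hand side vanishes as $\zeta\to0$, so $Y\to0$ in probability.

Now take $\zeta=e^{i\pi/3}$. The second moment $\langle|e^{\zeta Y}|^2\rangle=\langle e^Y\rangle$ stays bounded by Eq.~\eqref{eq:airy}.
Uniform integrability gives $\langle e^{\zeta Y}\rangle\to1$. But Eq.~\eqref{eq:airy} bounds the limit by $e^{-2/3}$, which is a contradiction.

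{\it Case 2: $0<n_*<\infty$.}
By Eq.~\eqref{eq:small}, $P=\sigma^{n_*+o(1)}$ and $b\ell\to2n_*$.
For $d=\lfloor n_*\rfloor$, Eq.~\eqref{eq:tail} gives $\|F-F^{(d)}\|_2=o(P)$.
The polynomials $F^{(d)}/P$ are thus bounded in $L^1$ and lie in a fixed finite-dimensional space.
Along a subsequence, $F/P$ converges in $L^2$ to a polynomial $R$ of degree at most $d$, with $R\ge0$ on $[0,\infty)$ and $\int R\,d\mu=1$.
Consequently $D\to{\rm Ent}(R)$, where ${\rm Ent}(R)=\langle R\ln R\rangle-\langle R\rangle\ln\langle R\rangle$ and averages now refer to $\xi$.

A polynomial that is nonnegative on the half-line is a sum of terms $Q^2$ and $xQ^2$, none of higher degree than itself.
Hence $R=\sum_if_i^2$, where the $f_i$ are nonzero real polynomials in $\xi$ of degree at most $d$.
The logarithmic Sobolev inequality~\cite{Gross} and the Hermite expansion give
\begin{align}
{\rm Ent}(f_i^2)\le2\langle|\nabla f_i|^2\rangle\le2d\,\langle f_i^2\rangle .
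\end{align}
Equality in the first step requires $|f_i|$ to be the exponential of an affine function~\cite{Carlen}. For a polynomial this means that $f_i$ is constant, and then its entropy is zero.
In every case, therefore, ${\rm Ent}(f_i^2)<2n_*\langle f_i^2\rangle$.
The functional ${\rm Ent}$ is convex and homogeneous, hence subadditive. It follows that ${\rm Ent}(R)<2n_*$, which contradicts $D>b\ell\to2n_*$.

{\it Case 3: $n_*=0$.}
Here $P=\sigma^{o(1)}$. We use $D\le{\rm Var}_\mu(F)/P^2$, together with ${\rm Var}_\mu(F)\le C\sigma^2$, which is Eq.~\eqref{eq:tail} for $d=0$.
If $\ell\ge1$ along a subsequence, then eventually $D\le\sigma^{2-o(1)}<b\le b\ell$, a contradiction.

Otherwise $\ell<1$. Put $\eta=1-P\le\ell$, which is positive because $D>0$.
Let $d\ge0$ be the least integer with $(4\sigma)^{d+1}\le\eta$. Then $d\le\ln(1/\eta)/\ln(1/4\sigma)$, so $9^d\le\eta^{-1/4}$ for small $\sigma$.

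Hypercontractivity gives $\|f\|_4\le3^d\|f\|_2$ for every polynomial $f$ of degree at most $2d$ in $\xi$~\cite{Janson}.
Combined with H\"older's inequality $\|f\|_2\le\|f\|_1^{1/3}\|f\|_4^{2/3}$, this gives $\|f\|_2\le9^d\|f\|_1$.
We apply it to $f=1-F^{(d)}$, for which $\|f\|_1\le C\eta$ by Eq.~\eqref{eq:tail}. The result is
\begin{align}
\|1-F\|_2\le C9^d\eta\le C\eta^{3/4}.
\end{align}
Therefore ${\rm Var}_\mu(F)\le C\min\{\sigma^2,\eta^{3/2}\}\le C\sigma^{2/3}\eta$.
Since $P>1/e$, we get $D\le C\sigma^{2/3}\ell<b\ell$ for small $\sigma$.
This contradiction completes the proof.

\end{document}
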